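\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Smooth closures of $Sp_{2n}$-orbits in the flag variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McGovern's theorem that seventeen patterns decide whether the closure of an $Sp_{2n}$-orbit in the flag variety for $SL_{2n}$ is rationally smooth. Both directions proceed by deleting one $2$-cycle from an involution at a time. We also reprove the equality of the smooth and rationally smooth loci.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=SL(2n,\C)$, with Borel subgroup $B$, and let $K=Sp(2n,\C)$. The $K$-orbits in $G/B$ are indexed by fixed-point-free involutions. McGovern showed that an orbit has rationally smooth closure exactly when its involution avoids seventeen patterns \cite{M11}; see also \cite{FHT,M22}. His proof, the only one we know of, factors the rank generating function of a Bruhat interval and applies Hultman's rank-symmetry criterion \cite{H12}. It has to show that avoidance persists along a chain of conjugates of the involution, and to examine how several auxiliary patterns extend to forbidden ones.

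We never conjugate the involution in our induction. We only delete $2$-cycles, so avoidance persists automatically. Comparing the $2$-cycles through $1$ and $2n$ shows that one of them can be split off by a fibration unless one of the seventeen patterns occurs. This yields smoothness directly, with no generating functions. In the other direction, taking fixed points of a torus replaces the comparison of Bruhat graphs in \cite{M11}, and one inequality disposes of the seventeen patterns themselves.

Working from either end of the involution, and testing the patterns at the closed orbit, are ideas from \cite{M11}. Our induction is modelled on the treatment of smooth Schubert varieties by Gasharov \cite{G98}, Ryan \cite{R87} and Wolper \cite{W89}. The fixed point argument adapts the pattern map of Billey and Braden \cite{BB03}.

\section{Preliminaries}

Put $N=2n$ and let $I_N$ be the set of fixed-point-free involutions of $\{1,\dots,N\}$. The \emph{arcs} of $\pi\in I_N$ are the pairs $\{i,\pi(i)\}$. Besides one-line notation we use words in which equal letters mark the two ends of an arc, so that $351624=abacbc$. We say that $\pi$ \emph{includes} $\sigma$ if deleting some arcs of $\pi$ and renumbering the remaining indices in order gives $\sigma$. Otherwise $\pi$ \emph{avoids} $\sigma$. A \emph{proper descent} of $\pi$ is an index $j<N$ such that $\pi(j)>\pi(j+1)$ and $\{j,j+1\}$ is not an arc.

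Regard $G/B$ as the variety of complete flags $V=(V_0\subset\dots\subset V_N)$ in the symplectic space $\C^N$. For $0\le p,q\le N$ let $r_V(p,q)$ be the rank of the form on $V_p\times V_q$, and let
\[
r_\pi(p,q)=\#\{i\le p:\pi(i)\le q\}.
\]
Both functions are symmetric in $p$ and $q$. We recall the standard description of the orbits (see \cite[Example 10.4]{RS90}). The orbit $\cO_\pi$ consists of the flags with $r_V=r_\pi$. Equivalently, $V_p$ is spanned by $v_1,\dots,v_p$ for a basis in which $\langle v_i,v_j\rangle\ne0$ exactly when $j=\pi(i)$. Its closure is
\[
X_\pi=\{V: r_V(p,q)\le r_\pi(p,q)\text{ for all }p,q\},
\]
and we write $\mu\le\pi$ if $r_\mu\le r_\pi$. The least element is $w_0=N\dots21$. If $\pi$ has $\ell(\pi)$ inversions, then $X_\pi$ has codimension $(\ell(\pi)-n)/2$, which is the size of
\[
D(\pi)=\bigl\{\{i,j\}: i\ne j,\ i<\pi(j),\ j<\pi(i)\bigr\}.
\]
The \emph{mirror image} $\pi^*=w_0\pi w_0$ is obtained by reading the word of $\pi$ backwards. The automorphism $(V_p)\mapsto(V_{N-p}^\perp)$ of $G/B$ carries $X_\pi$ onto $X_{\pi^*}$.

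A \emph{neighbor} of $\mu\in I_N$ is obtained by choosing two arcs and matching their four ends in a different way. Thus $\mu$ has $n(n-1)$ neighbors. We use two known necessary conditions for rational smoothness.

\begin{itemize}
\item[(A)] If a torus acts on a rationally smooth variety, then the fixed locus is rationally smooth. Its irreducible components are therefore disjoint and rationally smooth \cite[\S1.1 and Appendix]{Br99}.
\item[(B)] If $\mu\le\pi$ and $X_\pi$ is rationally smooth along $\cO_\mu$, then exactly $|D(\pi)|$ neighbors $\nu$ of $\mu$ satisfy $\nu\not\le\pi$ \cite[Theorem 5.8]{H12}.
\end{itemize}
In \cite{H12} condition (B) is stated for the remaining neighbors, whose number is $\dim X_\pi-\dim X_{w_0}=n(n-1)-|D(\pi)|$.

\section{Main result}

We start with three lemmas, none of which involves the list of patterns.

\begin{lemma}\label{inherit}
If $X_\pi$ is rationally smooth and $\pi$ includes $\sigma$, then $X_\sigma$ is rationally smooth.
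\end{lemma}

\begin{proof}
We may assume that $\sigma$ is obtained by deleting a single arc $\{i,j\}$. Write $\C^N$ as an orthogonal direct sum of a subspace $U$ and a plane with basis $e,f$. Let $T=\C^*\subset K$ act with weights $0,1,-1$ on $U,e,f$. The $T$-fixed flags in which $e$ first appears in $V_i$ and $f$ first appears in $V_j$ form a connected component $F$ of $(G/B)^T$. Inserting $e$ and $f$ into a basis of $U$, in positions $i$ and $j$, identifies the flag variety of $U$ with $F$. On involutions this inserts the arc $\{i,j\}$, so it identifies $\cO_\sigma$ with $F\cap\cO_\pi$. This set is irreducible and open in $X_\pi^T$. Hence its closure $X_\sigma$ is an irreducible component of $X_\pi^T$, and (A) applies.
\end{proof}

Let $E(\pi)$ be the set of pairs $\{i,j\}$ with $i\ne j$ and $r_\pi(i,j)=0$. Clearly $E(\pi)\subseteq D(\pi)$.

\begin{lemma}\label{count}
If $X_\pi$ is rationally smooth, then $|D(\pi)|\le|E(\pi)\cup E(\pi^*)|$.
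\end{lemma}

\begin{proof}
A neighbor $\nu$ of $w_0$ has two new arcs, $\{i,j\}$ and $\{N+1-i,N+1-j\}$, where we may take $i+j\le N$. The pair $\{i,j\}$ determines $\nu$. By (B) it suffices to show that $\nu\le\pi$ whenever $\{i,j\}\notin E(\pi)\cup E(\pi^*)$.

Since $r_\pi(i,j)>0$, there is an arc $\{x,y\}$ of $\pi$ with $x\le i$ and $y\le j$. Let $p+q\le N$. An index $s$ counted by $r_\nu(p,q)$ has $s+\nu(s)\le N$, so it is $i$ or $j$. If $i$ is counted, then $r_\pi(p,q)$ counts $x$; if $j$ is counted, then $r_\pi(p,q)$ counts $y$. Thus $r_\nu(p,q)\le r_\pi(p,q)$. The same holds with $\pi^*$ in place of $\pi$. That gives the inequalities with $p+q>N$, because $\nu^*=\nu$ and
\[
r_{\sigma^*}(N-p,N-q)=r_\sigma(p,q)+N-p-q\qquad(\sigma\in I_N).\qedhere
\]
\end{proof}

\begin{lemma}\label{fibre}
Let $N\ge4$ and $k=\pi(1)$, and let $\sigma$ be obtained from $\pi$ by deleting the arc $\{1,k\}$. If $\pi$ has no proper descent $j\ge k$ and $X_\sigma$ is smooth, then $X_\pi$ is smooth.
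\end{lemma}

\begin{proof}
We first discard redundant rank conditions, as with Fulton's essential set \cite{F92}. Let $V\notin X_\pi$. Among the pairs with $r_V(p,q)>r_\pi(p,q)$, choose one with $r_\pi(p,q)$ least and, subject to that, with $q$ greatest. By symmetry $p\le q$, and clearly $0<p$ and $q<N$. If $\pi(q)\le p$, then $(p,q-1)$ is a better choice. If $\pi(q+1)>p$, then $(p,q+1)$ is a better choice. Hence
\[
\pi(q+1)\le p<\pi(q).
\]
If $\{q,q+1\}$ were an arc, then $p=q$. As $r_V(q,q)$ and $r_\pi(q,q)$ are even, we would get
\[
r_V(q-1,q+1)\ge r_V(q,q)-1>r_\pi(q,q)=r_\pi(q-1,q+1),
\]
making $(q-1,q+1)$ a better choice. So $q$ is a proper descent, and $p\le q<k$.

Thus $X_\pi$ is the full preimage of the variety $P$ of partial flags $V_1\subset\dots\subset V_{k-1}$ satisfying the rank conditions of $\pi$ with $p,q<k$. Since $\sigma$ has no proper descent $j\ge k-1$, the same argument shows that $X_\sigma$ is the full preimage of the variety $P'$ of partial flags in $\C^{N-2}$ satisfying the rank conditions of $\sigma$ with $p,q<k-1$. These projections are locally trivial with smooth fibres. So $P'$ is smooth, and it suffices to prove that $P$ is.

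Consider the map $P\to\mathbb P^{N-1}$ recording $V_1$. It is a fibre bundle, as it is $K$-equivariant and $K$ is transitive on lines. The condition at $(1,k-1)$ says that $V_{k-1}\subseteq V_1^\perp$. Moreover $r_\pi(p,q)=r_\sigma(p-1,q-1)$ for $1\le p,q<k$. Passing to the subspaces $V_p/V_1$ of the symplectic space $V_1^\perp/V_1$ therefore identifies the fibre with $P'$. Hence $P$ is smooth.
\end{proof}

We can now prove the criterion.

\begin{theorem}[McGovern]\label{main}
For $\pi\in I_N$ the following are equivalent: $X_\pi$ is smooth; $X_\pi$ is rationally smooth; $\pi$ avoids the seventeen patterns
\begin{gather*}
351624,\ 64827153,\ 57681324,\ 53281764,\ 43218765,\\
65872143,\ 21654387,\ 21563487,\ 34127856,\\
43217856,\ 36154287,\ 46513287,\ 63287154,\\
34128765,\ 21754836,\ 21768435,\ 54821763.
\end{gather*}
\end{theorem}

\begin{proof}
Each pattern in the first two rows is its own mirror image, and the fourth row is the mirror image of the third. So all three conditions are unchanged on replacing $\pi$ by $\pi^*$. Smoothness always implies rational smoothness.

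\smallskip
\emph{Rational smoothness implies avoidance.} By Lemma \ref{inherit} and symmetry, it suffices to show that each pattern $\pi$ in the first three rows violates the inequality of Lemma \ref{count}. Each of the first twelve has a proper descent $j\ge\pi(1)$, underlined here:
\begin{gather*}
351\underline{62}4,\ 648271\underline{53},\ 57681\underline{32}4,\ 532817\underline{64},\ 4321\underline{87}65,\ 658721\underline{43},\\
21\underline{65}4387,\ 215\underline{63}487,\ 34127\underline{85}6,\ 43217\underline{85}6,\ 3615\underline{42}87,\ 4651\underline{32}87.
\end{gather*}
The pair $\{j,\pi(j+1)\}$ lies in $D(\pi)$, but not in $E(\pi)$, since $r_\pi(1,j)=1$. In these twelve cases we also have $E(\pi^*)\subseteq E(\pi)$. Indeed $\pi^*=\pi$ for the first nine, $E(\pi^*)=\{\{1,2\}\}\subset E(\pi)$ for the tenth, and $E(\pi^*)$ is empty for the other two. So $E(\pi)\cup E(\pi^*)$ is a proper subset of $D(\pi)$. For the remaining pattern $63287154$, writing $ij$ for $\{i,j\}$, we have
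\[
D(\pi)=\{12,13,14,15,45,47\},\qquad E(\pi)\cup E(\pi^*)=\{12,13,14,15,23\}.
\]

\smallskip
\emph{Avoidance implies smoothness.} Let $\pi$ avoid the patterns. We show that, after replacing $\pi$ by $\pi^*$ if necessary,
\begin{equation}\label{goal}
\pi\text{ has no proper descent }j\ge\pi(1).
\end{equation}
Deleting an arc preserves avoidance, and $X_{21}=\mathbb P^1$, so Lemma \ref{fibre} then finishes the proof by induction on $n$.

If $\pi(1)=N$, then \eqref{goal} is trivial. Otherwise the arcs $a=\{1,\pi(1)\}$ and $z=\{\pi(N),N\}$ are distinct. Their ends divide the other indices into three possibly empty intervals $L,M,R$, and the word of $\pi$ has one of the shapes
\[
a\,L\,z\,M\,a\,R\,z\qquad\text{or}\qquad a\,L\,a\,M\,z\,R\,z.
\]
Suppose that some arc $b$ meets $L$ but not $R$, and some arc $c$ meets $R$ but not $L$. The pattern formed by $a,b,c,z$ is determined by the shape and by the ends of $b,c$ in $M$, read in order:
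\[
\begin{array}{|c|c|c|}\hline
\text{ends in }M& a\,L\,z\,M\,a\,R\,z & a\,L\,a\,M\,z\,R\,z\\ \hline
\text{none}& abbzaccz=53281764& abbazccz=43218765\\
b& abzbaccz=54821763& ababzccz=34128765\\
c& abbzcacz=63287154& abbaczcz=43217856\\
bc& abzbcacz=64827153& ababczcz=34127856\\
cb& abzcbacz=65872143& abacbzcz,\text{ which includes }351624\\ \hline
\end{array}
\]
Every entry is forbidden. Passing to $\pi^*$ if necessary, we may therefore assume that every arc meeting $R$ also meets $L$.

In the first shape, $\pi$ is increasing on $R$, since two nested arcs from $L$ to $R$ would give $abczacbz=57681324$. Its values on $R$ lie in $L$, hence between $1$ and $\pi(N)$. So $\pi$ is increasing from position $\pi(1)$ to position $N$, and \eqref{goal} holds.

In the second shape, an arc from $L$ to $R$ would give $abazbz=351624$. So $R$ is empty and $z=\{N-1,N\}$. Suppose that $j\ge\pi(1)$ is a proper descent. Then $j$ and $j+1$ both lie in $M$. Let $c$ and $b$ now denote the arcs through $j$ and $j+1$, respectively. As $\pi(j+1)<\pi(j)$, the pattern formed by $a,b,c,z$ arises by inserting one $b$ and one $c$, with $b$ to the left of $c$, into the three marked gaps of $a\cdot a\cdot cb\cdot zz$. The six results are
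\[
\begin{array}{lll}
abcacbzz=46513287,& abaccbzz=36154287,& abacbczz=35162487,\\
aabccbzz=21654387,& aabcbczz=21563487,& aacbbczz=21654387.
\end{array}
\]
The third includes $351624$ and the others are on the list. This contradiction proves \eqref{goal}.
\end{proof}

\section{Smoothness along an orbit}

The local statement \cite[Theorem 2]{M11} also has a short proof, independent of Section 3. In place of the slices and minors used there, we differentiate the Pfaffians that appear in the work of Marberg and Pawlowski \cite{MP}.

\begin{theorem}[McGovern]\label{local}
Let $\mu\le\pi$. If exactly $|D(\pi)|$ neighbors $\nu$ of $\mu$ satisfy $\nu\not\le\pi$, then $X_\pi$ is smooth along $\cO_\mu$. Hence, by (B), every rationally smooth point of $X_\pi$ is smooth.
\end{theorem}

\begin{proof}
Let $S$ be the variety of invertible skew-symmetric $N\times N$ matrices. Let $Y\subseteq S$ consist of the matrices whose upper left $p\times q$ block has rank at most $r_\pi(p,q)$ for all $p,q$. Sending a basis to its flag and to its Gram matrix defines smooth surjections from $GL(N,\C)$ to $G/B$ and to $S$, under which $X_\pi$ and $Y$ have the same preimage. So $Y$ has pure codimension $|D(\pi)|$. It suffices to show that $Y$ is smooth at each $J\in S$ whose nonzero entries are in the positions $(i,\mu(i))$.

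Given a neighbor $\nu\not\le\pi$ of $\mu$, choose $p\le q$ with $r_\nu(p,q)>r_\pi(p,q)$. Let $A$ be the union of the arcs of $\nu$ with one end at most $p$ and the other at most $q$. All elements of $A$ are at most $q$, and exactly $r_\nu(p,q)$ of them are at most $p$. For $g\in Y$, the rows of the principal submatrix $g_A$ indexed by the latter elements are therefore dependent. So $\Pf(g_A)$ vanishes on $Y$.

In particular $\Pf(J_A)=0$, so $A$ is not a union of arcs of $\mu$. Thus $A$ contains exactly one of the two new arcs of $\nu$, say $\{i,j\}$, and the rest of $A$ is a union of arcs of $\mu$. Rows $i$ and $j$ of $J_A$ vanish, so the differential of $\Pf(g_A)$ at $J$ is
\[
\pm\Pf(J_{A\setminus\{i,j\}})\,dg_{ij}\ne0.
\]
The new arc $\{i,j\}$ determines $\nu$. We have thus found $|D(\pi)|$ functions vanishing on $Y$ with independent differentials at $J$, and the Jacobian criterion applies.
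\end{proof}

With Theorem \ref{local} in hand, Lemma \ref{inherit} needs (A) only for smooth varieties, where it follows by linearizing the action at a fixed point. So (B) is the only fact about rational smoothness that the two theorems require.

\end{document}
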